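\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Matt}{T}
\DeclareMathOperator{\NT}{NT}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\codim}{codim}
\renewcommand{\epsilon}{\varepsilon}

\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}
\def\calD{\mathcal{D}}
\def\calN{\mathcal{N}}
\def\calO{\mathcal{O}}
\def\calP{\mathcal{P}}
\def\calU{\mathcal{U}}
\def\calY{\mathcal{Y}}
\def\calZ{\mathcal{Z}}
\def\bn{\mathbf{n}}
\def\lcro{\mathopen{[\![}}
\def\rcro{\mathclose{]\!]}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}[section]

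\title{Spaces of matrices with restricted characteristic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a vector space of $n$-by-$n$ matrices over an infinite field. We prove that there is a space of block upper-triangular matrices, defined by linear conditions on the traces of the diagonal blocks, whose dimension is at least that of $S$ and whose characteristic polynomials all occur in $S$.

This yields a single formula for the greatest dimension of a space of matrices whose characteristic polynomials lie in a given set, with no assumption on that set. The result also holds over the finite fields that are large enough with respect to $n$.
\end{abstract}

\section{Introduction}

Let $\F$ be a field. We write $\Mat_{n,p}(\F)$ for the space of $n$-by-$p$ matrices over $\F$, and $\Mat_n(\F):=\Mat_{n,n}(\F)$. Its subspaces of upper-triangular, strictly upper-triangular and trace zero matrices are denoted by $\Matt_n(\F)$, $\NT_n(\F)$ and $\mathfrak{sl}_n(\F)$. The characteristic polynomial of $A$ is $\chi_A:=\det(tI_n-A)$, and we set $\chi(S):=\{\chi_A \mid A \in S\}$. The \textbf{trace} of a monic polynomial of degree $m \geq 1$ is minus its coefficient on $t^{m-1}$.

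Many results on spaces of matrices are instances of the following problem.
\begin{quote}
\emph{Given a set $\Pi$ of monic polynomials of degree $n$ that contains $t^n$, find the greatest dimension of a linear subspace $S$ of $\Mat_n(\F)$ such that $\chi(S) \subseteq \Pi$.}
\end{quote}
For $\Pi=\{t^n\}$, the answer $\binom{n}{2}$ goes back to Gerstenhaber \cite{Gerstenhaber}. Atkinson \cite{Atkinson} treated the polynomials that are divisible by a given power of $t$. Quinlan \cite{Quinlan} and de Seguins Pazzis \cite{dSPrank} treated those with no nonzero root in $\F$. The polynomials with at most $k$ distinct roots are the subject of a conjecture of Loewy and Radwan \cite{LoewyRadwan}. It was proved by Omladi\v c and \v Sivic \cite{OmladicSivic} over algebraically closed fields of characteristic $0$, and the case $k=2$ was studied over general fields in \cite{dSPfew1,dSPfew2}.

The most recent instance is the one of split polynomials, that is, of spaces of triangularizable matrices \cite{dSP1,dSP2,dSP3}. The greatest dimension is then denoted by $t_n(\F)$, and the following is known.

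\begin{theo}[de Seguins Pazzis \cite{dSP1,dSP3}]\label{theo:known}
Assume that $|\F|>2$ and $n \geq 2$. Then $t_n(\F)=\binom{n+1}{2}$ if and only if $\F$ has an extension of degree $2$.
\end{theo}

Each of these results has a proof of its own. Yet the bound is always attained by block triangular matrices, and it is pointed out in \cite{dSP3} that conditions of opposite natures give way, strangely, to similar arguments. Our aim is to show that one theorem, in which $\Pi$ plays no part, lies behind all these bounds.

To state it, recall that the \textbf{joint} $\calA \vee \calB$ of two sets of square matrices consists of the matrices $\begin{bmatrix} A & C \\ 0 & B \end{bmatrix}$ with $A \in \calA$, $B \in \calB$ and $C$ arbitrary. For a composition $\bn=(n_1,\dots,n_r)$ of $n$, i.e., a list of positive integers with sum $n$, set
$$\calP_\bn:=\Mat_{n_1}(\F) \vee \cdots \vee \Mat_{n_r}(\F).$$
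Given a linear subspace $W$ of $\F^r$, let $\calP_\bn(W)$ consist of the matrices of $\calP_\bn$ whose diagonal blocks $A_1,\dots,A_r$ satisfy $(\tr A_1,\dots,\tr A_r) \in W$. We call $\calP_\bn(W)$ a \textbf{standard} space. One has
\begin{equation}\label{eq:dimstandard}
\dim \calP_\bn(W)=\binom{n+1}{2}+\sum_{i=1}^r \binom{n_i}{2}-\codim W,
\end{equation}
and $\chi(\calP_\bn(W))$ is the set of all products $p_1 \cdots p_r$ of monic polynomials such that $\deg p_i=n_i$ for all $i$ and $(\tr p_1,\dots,\tr p_r) \in W$.

Here is our main result.

\begin{theo}\label{theo:main}
Let $\F$ be an infinite field, and $S$ be a linear subspace of $\Mat_n(\F)$. Then there is a standard subspace $S_0$ of $\Mat_n(\F)$ such that
$$\dim S_0 \geq \dim S \quad \text{and} \quad \chi(S_0) \subseteq \chi(S).$$
The same holds if $\F$ is finite and $|\F|$ exceeds some bound that depends only on $n$.
\end{theo}

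The general problem is thereby reduced to a question on polynomials.

\begin{cor}\label{cor:formula}
Let $\F$ be as in Theorem \ref{theo:main}, and $\Pi$ be any set of monic polynomials of degree $n$ that contains $t^n$. The greatest dimension of a linear subspace $S$ of $\Mat_n(\F)$ with $\chi(S) \subseteq \Pi$ is the maximum of \eqref{eq:dimstandard} over the pairs $(\bn,W)$ such that $\chi(\calP_\bn(W)) \subseteq \Pi$.
\end{cor}

Note that $S$ need not be similar to a subspace of $S_0$. For instance, the space of all real symmetric matrices is irreducible, and the theorem matches it with $\Matt_n(\R)$.

We give a few samples of what the formula produces. The first one extends the problem of \cite{Quinlan,dSPrank} to a forbidden eigenvalue that lies outside of $\F$.

\begin{theo}\label{theo:forbidden}
Let $\F$ be an infinite field, and $\pi \in \F[t]$ be monic and irreducible with degree $d \geq 2$. The greatest dimension of a linear subspace of $\Mat_n(\F)$ in which no characteristic polynomial is a multiple of $\pi$ equals:
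\begin{enumerate}[(a)]
\item $\binom{n+1}{2}+q\binom{d-1}{2}+\binom{\rho}{2}$ if $\tr \pi=0$, where $n=q(d-1)+\rho$ and $0 \leq \rho<d-1$;
\item $\binom{n+1}{2}+q\left(\binom{d}{2}-1\right)+\binom{\rho}{2}$ if $\tr \pi \neq 0$, where $n=qd+\rho$ and $0 \leq \rho<d$.
\end{enumerate}
\end{theo}

The next two place the case of triangularizable matrices within two families of problems.

\begin{cor}\label{cor:degrees}
Let $\F$ be an infinite field and $k \geq 1$. Assume that $\F[t]$ has irreducible polynomials of degree greater than $k$, and let $d$ be the least such degree. The greatest dimension of a linear subspace of $\Mat_n(\F)$ whose characteristic polynomials only have irreducible factors of degree at most $k$ is the integer in point (a) of Theorem \ref{theo:forbidden}.
\end{cor}

\begin{cor}\label{cor:atleast}
Let $1 \leq k \leq n$. The least codimension of a linear subspace of $\Mat_n(\F)$ whose elements all have at least $k$ eigenvalues in $\F$, counted with multiplicities, is $\sum_{i=1}^{k}(n-i)$ if $\F=\Q$. It is $\sum_{i=1}^{k-1}(n-i)$ if $\F=\R$ and $n-k$ is even.
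\end{cor}

The last one is an inverse eigenvalue theorem. For affine spaces that are obtained by prescribing entries, see Dias da Silva \cite{DiasdaSilva}. For the generic surjectivity of $\chi$ on affine spaces of complex matrices, see \cite{HRW}.

\begin{cor}\label{cor:inverse}
Let $\F$ be an infinite field, $\calA$ be an affine subspace of $\Mat_n(\F)$ with codimension at most $n-2$, and $p$ be a monic polynomial of degree $n$. If $\calA$ contains a matrix with trace $\tr p$, then it contains a matrix with characteristic polynomial $p$.
\end{cor}

Let us explain how Theorem \ref{theo:main} relates to earlier methods. The closest one is that of Draisma, Kraft and Kuttler \cite{DKK} and of Omladi\v c and \v Sivic \cite{OmladicSivic}. When $\F$ is algebraically closed and $\Pi$ is Zariski-closed, Borel's fixed point theorem reduces the problem to spaces that are normalized by the invertible upper-triangular matrices, and this leads to standard spaces. The transfer principle of Wigderson \cite{Wigderson} also deals with polynomial conditions. These methods do not see the arithmetic of $\F$: the split polynomials, for example, are Zariski-dense. Here we must produce matrices \emph{with entries in $\F$} whose characteristic polynomials are \emph{exactly} prescribed, so we can only afford to solve linear equations.

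Our strategy is to conjugate $S$ into general position and to cut $\lcro 1,n\rcro$ into intervals. They must be short enough for linear equations to control the characteristic polynomial of each diagonal block, and long enough to account for the dimension of $S$. Three of the ingredients have known ancestors. The Staircase Lemma is an elementary analogue of Galligo's theorem on generic initial ideals \cite{Galligo}. The easy case of the inductive step is a block version of the adapted vectors method \cite{dSPfew1,dSP1}. Finally, the use of perturbations on which the characteristic polynomial is affine is classical in pole assignment \cite{Kimura}, and it also underlies the Erasure Lemma of \cite{dSP1}. The new ingredients are the Completion Lemma and the Interval Lemma.

The article is laid out as follows.
\begin{itemize}
\item Section \ref{section:concepts} introduces general position, the reach function and complete spaces, and it states the Completion Lemma.
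\item Section \ref{section:main} derives Theorem \ref{theo:main} from the Interval Lemma, and Section \ref{section:applications} contains the applications.
\item The Interval Lemma is proved in Section \ref{section:interval}, and the Completion Lemma in Section \ref{section:completion}.
\end{itemize}

Two questions are left aside. We do not classify the spaces with the greatest dimension. Moreover, our arguments rely on generic choices, so they say nothing about small finite fields, and in particular they do not contain that part of Theorem \ref{theo:known}. We do not know whether Theorem \ref{theo:main} holds over every field.

\section{Main technical concepts}\label{section:concepts}

From now on $\F$ is infinite, except in Section \ref{section:finite}, and we drop it from the notation of matrix spaces. Blocks of size $0$ are allowed in a joint, and are then ignored.

\subsection{General position}

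\begin{Def}
A \textbf{pattern} of $\Mat_n$ is a subspace that is spanned by matrix units $E_{u,v}$ with $u<v$ and that contains, along with $E_{u,v}$, every $E_{u',v'}$ with $u' \leq u$ and $v' \geq v$.

A linear subspace $S$ of $\Mat_n$ is in \textbf{general position} when
$$\dim (S \cap \calN) \leq \dim (PSP^{-1} \cap \calN)$$
for every pattern $\calN$ and every $P \in \GL_n$.
\end{Def}

The spaces $\{0_n\}$ and $\NT_n$ are patterns, and so is every joint of patterns.

For any subspace $S$ and any pattern $\calN$, the integer $\dim S-\dim(PSP^{-1} \cap \calN)$ is the rank of a matrix whose entries are regular functions of $P$. There are finitely many patterns and $\F$ is infinite. Hence the matrices $P$ for which $PSP^{-1}$ is in general position form a nonempty Zariski-open subset of $\GL_n$. All these conjugates meet a given pattern in subspaces of the same dimension.

In particular, if $S$ is in general position and $X^2=0$, then the conjugate of $S$ by $I_n+\lambda X$ is in general position for all but finitely many $\lambda \in \F$.

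For an interval $J=\lcro s,e\rcro$ of $\lcro 1,n\rcro$, we denote by $A_J$ the principal submatrix of $A$ with indices in $J$. Its rows and columns remain indexed by $J$.

\begin{lemma}[Extraction Lemma]
Let $S \subseteq \Mat_n$ be in general position, and $J=\lcro s,e\rcro$ have $m$ elements. Let $\calN'$ and $\calN''$ be patterns of $\Mat_{s-1}$ and $\Mat_{n-e}$. Then the space
$$R:=\{A_J \mid A \in S \cap (\calN' \vee \Mat_m \vee \calN'')\}$$
is in general position.
\end{lemma}

\begin{proof}
Let $\calN$ be a pattern of $\Mat_m$, let $P \in \GL_m$, and set $Q:=I_{s-1} \oplus P \oplus I_{n-e}$. Both $\calN' \vee \Mat_m \vee \calN''$ and $\calN' \vee \{0_m\} \vee \calN''$ are normalized by $Q$. Hence $\dim (PRP^{-1} \cap \calN)$ equals
$$\dim \bigl(QSQ^{-1} \cap (\calN' \vee \calN \vee \calN'')\bigr)-\dim \bigl(S \cap (\calN' \vee \{0_m\} \vee \calN'')\bigr),$$
which is minimal for $P=I_m$.
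\end{proof}

When $\calN'=\NT_{s-1}$ and $\calN''=\NT_{n-e}$, we denote this space $R$ by $S_J$. Note that
$$S_J \cap \NT_m=\{N_J \mid N \in S \cap \NT_n\}.$$

We will also use the \textbf{flip} $A^\sharp:=(a_{n+1-v,\,n+1-u})_{u,v}$ of a matrix $A=(a_{u,v})$. It is the transposition followed by a conjugation. It preserves characteristic polynomials and permutes the patterns, so $S^\sharp$ is in general position whenever $S$ is. If $J^\sharp$ denotes the image of $J$ under $u \mapsto n+1-u$, then $(S^\sharp)_{J^\sharp}$ is the flip of $S_J$.

\subsection{The reach function}

Let $S \subseteq \Mat_n$ be in general position. Denote by $\calN_u$ the pattern of all matrices of $\NT_n$ whose rows with index greater than $u$ are zero.

\begin{Def}
For $u \in \lcro 1,n\rcro$, let $L_u(S)$ be the space of the $u$-th rows of the matrices of $S \cap \calN_u$. The \textbf{reach function} of $S$ is
$$h : u \longmapsto u+\dim L_u(S).$$
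\end{Def}

Since $\dim L_u(S)=\dim (S \cap \calN_u)-\dim (S \cap \calN_{u-1})$, all the conjugates of $S$ that are in general position have the same reach function.

\begin{lemma}[Staircase Lemma]
Let $S \subseteq \Mat_n$ be in general position, with reach function $h$.
\begin{enumerate}[(a)]
\item For each $u$, the projection of $L_u(S)$ onto the columns $u+1,\dots,h(u)$ is bijective.
\item The function $h$ is nondecreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\calN$ be the pattern of all matrices of $\calN_u$ with zero entries at the spots $(u,u+1),\dots,(u,h(u))$. Then $\dim(S \cap \calN)$ is the sum of $\dim (S \cap \calN_{u-1})$ and of the dimension of the kernel of the projection.

Conjugating by $I_u \oplus P$ leaves $\calN_u$ and $\calN_{u-1}$ invariant, and it multiplies the last $n-u$ entries of the rows of $L_u(S)$ by $P^{-1}$. A suitable $P$ makes the kernel zero. As $S$ is in general position, the kernel was zero from the start.

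(b) Let $u<n$. Choose $\lambda \neq 0$ such that, for $Q:=I_n+\lambda E_{u+1,u}$, the space $S':=QSQ^{-1}$ is in general position. Let $N \in S' \cap \calN_u$ have its $(u,u+1)$ entry zero. Then $Q^{-1}NQ$ belongs to $S \cap \calN_{u+1}$, and its $(u+1)$-th row is $-\lambda$ times the $u$-th row of $N$. Therefore $\dim L_{u+1}(S) \geq \dim L_u(S')-1=\dim L_u(S)-1$.
\end{proof}

Point (a) has the following consequence.
\begin{equation}\label{eq:leading}
\parbox{0.8\textwidth}{If $N \in S \cap \NT_n$ has last nonzero row $u$, and if this row has a zero entry in each column of index less than $v$, then $h(u) \geq v$.}
\end{equation}

Now let $s \leq u \leq e$. The space $L_u(S_{\lcro s,e\rcro})$ is obtained by truncating the $u$-th rows of the matrices $N \in S \cap \NT_n$ such that $N_{\lcro u+1,e\rcro}=0$. Hence the value at $u$ of the reach function of $S_{\lcro s,e\rcro}$ does not depend on $s$. We denote it by $h_e(u)$. By point (a) applied to $S_{\lcro 1,e\rcro}$,
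\begin{equation}\label{eq:truncate}
h_{e'}(u) \geq \min\bigl(h_e(u),e'\bigr) \quad \text{whenever $u \leq e' \leq e$.}
\end{equation}
Moreover, if $J=\lcro s,e\rcro$ has $m$ elements then
\begin{equation}\label{eq:sumreach}
\dim (S_J \cap \NT_m)=\sum_{u \in J}\bigl(h_e(u)-u\bigr).
\end{equation}

\subsection{Complete spaces}

\begin{Def}
A linear subspace $R$ of $\Mat_m$ is \textbf{complete} when, for every $A \in \Mat_m$ and every monic polynomial $p$ of degree $m$ with $\tr p=\tr A$, there exists $N \in R$ such that $\chi_{A+N}=p$.
\end{Def}

This property is invariant under conjugation and under the flip. Every subspace of $\Mat_1$ is complete, and companion matrices show that $\mathfrak{sl}_m$ is complete. The next lemma, whose proof is postponed to Section \ref{section:completion}, gives many more examples.

\begin{lemma}[Completion Lemma]
Let $R \subseteq \Mat_m$ be in general position, and assume that its reach function satisfies $h(u)>u$ for all $u<m$. Assume also that there are integers $1 \leq w \leq k \leq m$, with $k \geq 2$, such that
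$$h(1) \geq k, \qquad h(w) \geq \min(k+1,m) \qquad \text{and} \qquad h(k)+k-w \geq m.$$
Then $R$ is complete.
\end{lemma}

With $w=k$, the three inequalities reduce to $h(1) \geq k$ and $h(k)=m$. In particular, $R$ is complete if $h(1)=m$.

\section{Proof of the main theorem}\label{section:main}

\subsection{A refined statement}

We will prove the following result by induction on $n$.

\begin{theo}\label{theo:refined}
Let $S \subseteq \Mat_n$ be in general position. Then there is a composition $\bn=(n_1,\dots,n_r)$ of $n$ with the following properties.
\begin{enumerate}[(a)]
\item One has $\dim (S \cap \NT_n) \leq \sum_{i=1}^r \binom{n_i}{2}$.
\item Let $A \in \calP_\bn$ have diagonal blocks $A_1,\dots,A_r$, and let $p_1,\dots,p_r$ be monic with $\deg p_i=n_i$ and $\tr p_i=\tr A_i$. Then there exists $N \in S \cap \calP_\bn$ such that the diagonal blocks of $A+N$ have characteristic polynomials $p_1,\dots,p_r$.
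\end{enumerate}
\end{theo}

Let us first derive Theorem \ref{theo:main} for infinite fields. We can assume that $S$ is in general position. Take $\bn$ as above, and let $W \subseteq \F^r$ consist of the lists of the traces of the diagonal blocks of the matrices of $S \cap \calP_\bn$. Point (b) gives $\chi(\calP_\bn(W)) \subseteq \chi(S)$.

The diagonals of the matrices of $S \cap \Matt_n$ form a subspace of $\F^n$. Summing within each block maps it into $W$, with a kernel of dimension at most $n-r$. Therefore
$$\dim S \leq \binom{n}{2}+\dim (S \cap \Matt_n) \leq \binom{n}{2}+(n-r)+\dim W+\dim (S \cap \NT_n).$$
By point (a) and \eqref{eq:dimstandard}, we conclude that $\dim S \leq \dim \calP_\bn(W)$.

\subsection{The inductive step}

The induction rests upon the following lemma, to be proved in Section \ref{section:interval}.

\begin{lemma}[Interval Lemma]
Let $n \geq 2$, and $S \subseteq \Mat_n$ be in general position. Assume that $S \cap (\{0_g\} \vee \{0_{n-g}\}) \neq \{0\}$ for all $g \in \lcro 1,n-1\rcro$. Then there is an interval $J=\lcro s,e\rcro$, with $m \geq 2$ elements, such that $S_J$ is complete and
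$$\dim (S_J \cap \NT_m)+\dim \bigl(S \cap (\{0_{s-1}\} \vee \{0_m\} \vee \{0_{n-e}\})\bigr) \leq \binom{m}{2}.$$
\end{lemma}

Theorem \ref{theo:refined} is obvious for $n=1$, so let $n \geq 2$. We split $\lcro 1,n\rcro$ into three consecutive intervals $J',J,J''$, with cardinalities $n',m,n''$, as follows.
\begin{itemize}
\item If $S \cap (\{0_g\} \vee \{0_{n-g}\})=\{0\}$ for some $g \in \lcro 1,n-1\rcro$, we take $n':=g$ and $J:=\varnothing$.
\item Otherwise $J$ is given by the Interval Lemma.
\end{itemize}
Set $\calZ:=\{0_{n'}\} \vee \{0_m\} \vee \{0_{n''}\}$. In both cases $n'<n$, $n''<n$ and
\begin{equation}\label{eq:cost}
\dim (S_J \cap \NT_m)+\dim (S \cap \calZ) \leq \binom{m}{2},
\end{equation}
where the first term is zero if $J$ is empty. By the Extraction Lemma, the spaces
\begin{align*}
S' & :=\{A_{J'} \mid A \in S \cap (\Mat_{n'} \vee \{0_m\} \vee \NT_{n''})\}, \\
S'' & :=\{A_{J''} \mid A \in S \cap (\{0_{n'}\} \vee \{0_m\} \vee \Mat_{n''})\}
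\end{align*}
are in general position. The induction hypothesis gives compositions $\bn'$ and $\bn''$ for them (the empty one for an empty interval). Let $\bn$ be the concatenation of $\bn'$, $(m)$ and $\bn''$, with $(m)$ omitted if $m=0$.

To prove (a), we intersect $S$ with the chain
$$\NT_n \;\supseteq\; \NT_{n'} \vee \{0_m\} \vee \NT_{n''} \;\supseteq\; \{0_{n'}\} \vee \{0_m\} \vee \NT_{n''} \;\supseteq\; \calZ.$$
The successive quotients are isomorphic to $S_J \cap \NT_m$, $S' \cap \NT_{n'}$ and $S'' \cap \NT_{n''}$. Hence (a) follows from \eqref{eq:cost} and from the induction hypothesis.

To prove (b), we modify $A$ three times, each time by a matrix of $S \cap \calP_\bn$.
\begin{itemize}
\item If $m>0$, then $S_J$ is complete. By adding a matrix of $S \cap (\NT_{n'} \vee \Mat_m \vee \NT_{n''})$ we give the block $J$ the required characteristic polynomial. The traces of the other diagonal blocks are unchanged.
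\item By (b) for $S'$, we can then add a matrix of $S \cap (\calP_{\bn'} \vee \{0_m\} \vee \NT_{n''})$ so as to adjust the blocks within $J'$. This changes neither the block $J$ nor the traces of the blocks within $J''$.
\item By (b) for $S''$, we finally add a matrix of $S \cap (\{0_{n'}\} \vee \{0_m\} \vee \calP_{\bn''})$ so as to adjust the blocks within $J''$. The other diagonal blocks are unchanged.
\end{itemize}
This proves Theorem \ref{theo:refined}.

\subsection{Large finite fields}\label{section:finite}

Fix $n$. The space $S$ is spanned by $n^2$ matrices, the space $W$ is spanned by $r$ vectors, dimensions are expressed by minors, and $n$ has finitely many compositions. Hence the conclusion of Theorem \ref{theo:main}, stated for all $S$, is a first-order sentence in the language of rings. If it failed in arbitrarily large finite fields, then by the compactness theorem it would fail in some infinite field. This proves the last statement of Theorem \ref{theo:main}.

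\section{Applications}\label{section:applications}

Corollary \ref{cor:formula} is immediate from Theorem \ref{theo:main}. In using it, note that a standard space always allows us to choose polynomials of trace zero for all the blocks.

\begin{proof}[Proof of Theorem \ref{theo:forbidden}]
As $\pi$ is irreducible, it divides a product only if it divides a factor. A block of size less than $d$ is harmless. A block of size greater than $d$ is forbidden, because $\pi$ has a monic multiple of that degree with trace zero. A block of size $d$ is allowed if and only if $\tr \pi$ is not a value of the corresponding coordinate on $W$.

So if $\tr \pi=0$, the condition is that $n_i \leq d-1$ for all $i$, and we can take $W=\F^r$. If $\tr \pi \neq 0$, the condition is that $n_i \leq d$ for all $i$ and that the $i$-th coordinate vanishes on $W$ whenever $n_i=d$.

We must therefore maximize $\sum_i \varphi(n_i)$, where $\varphi(j):=\binom{j}{2}$ for $0 \leq j<d$ and, in the second case, $\varphi(d):=\binom{d}{2}-1$. The increments of $\varphi$ are nondecreasing. Hence the sum does not decrease when a unit is moved from one part to a part that is at least as large. The maximum is thus reached when all the parts, except possibly one, have the greatest allowed size.
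\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degrees}]
The space $\calP_\bn$ has the required property when all the parts of $\bn$ are less than $d$, which gives the lower bound. The upper bound comes from Theorem \ref{theo:forbidden}. Indeed, if $d=2$ its two formulas agree, and if $d \geq 3$ there is a monic irreducible polynomial of degree $d$ with trace zero, as we now check.

Take any monic irreducible $\pi$ of degree $d$. If it is inseparable, its trace is zero. Otherwise $\F[t]/(\pi)$ has finitely many proper subextensions, each of dimension at most $d/2<d-1$. They cannot cover the hyperplane of all elements with trace zero, so this hyperplane contains a generator, and we take its minimal polynomial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:atleast}]
Over $\Q$, the polynomials $t^j-2$ show that a standard space qualifies if and only if it has at least $k$ blocks of size $1$. The best choice is $k$ blocks of size $1$ and one of size $n-k$.

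Over $\R$, the polynomials $(t^2+1)^j$ and $t(t^2+1)^j$ show that the condition is to have at least $k$ blocks of odd size. Among the compositions with at least $k$ parts, the best one is $(1,\dots,1,n-k+1)$, and all its parts are odd.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inverse}]
We can assume that the translation vector space $S$ of $\calA$ is in general position. With $\bn$ given by Theorem \ref{theo:refined},
$$\dim S \leq \binom{n+1}{2}+\dim(S \cap \NT_n) \leq \dim \calP_\bn.$$
If $\bn$ had at least two parts, $\calP_\bn$ would have codimension at least $n-1$. Hence $\bn=(n)$, and point (b) says that $S$ is complete.
\end{proof}

\section{Proof of the Interval Lemma}\label{section:interval}

\subsection{Setting the proof up}

Let $S$ satisfy the assumptions of the lemma. Then so does $S^\sharp$.

Let $g \in \lcro 1,n-1\rcro$. By applying \eqref{eq:leading} to a nonzero matrix of $S \cap (\{0_g\} \vee \{0_{n-g}\})$, we find $u \leq g$ such that $h_n(u)>g$. Hence $h_n(g)>g$, and \eqref{eq:truncate} yields
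\begin{equation}\label{eq:connected}
h_e(u)>u \quad \text{whenever $u<e \leq n$.}
\end{equation}
Thus every extracted space $S_K$ satisfies the first assumption of the Completion Lemma.

We say that an interval $K$ is complete when $S_K$ is complete. For example, $\lcro 1,2\rcro$ is complete because $h_2(1)=2$. Let $m \geq 2$ be the greatest cardinality of a complete interval. We take for $J=\lcro s,e\rcro$ the \emph{leftmost} complete interval with $m$ elements, and we set $\calZ:=\{0_{s-1}\} \vee \{0_m\} \vee \{0_{n-e}\}$.

Write $h:=h_e$. We attach two lists of nonnegative integers to the pair $(S,J)$:
$$a_i:=\#\{u \in \lcro 1,s-1\rcro : h(u) \geq s+i\} \quad \text{and} \quad d_i:=e-h(s+i), \qquad i \in \lcro 0,m-1\rcro.$$
Both lists are nonincreasing, and $d_{m-1}=0$. Denote by $\alpha$ the number of nonzero $a_i$'s, by $z$ the number of nonzero $d_i$'s, and set
$$\kappa:=\sum_i a_i \quad \text{and} \quad \Delta:=\sum_i d_i.$$
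If $s=1$ then $\kappa=0$. If $s>1$ then $\alpha \geq 1$, by \eqref{eq:connected}. By \eqref{eq:sumreach},
$$\Delta=\binom{m}{2}-\dim (S_J \cap \NT_m).$$
Our goal is therefore to prove that $\dim (S \cap \calZ) \leq \Delta$.

The same integers, attached to the pair $(S^\sharp,J^\sharp)$, are denoted by $a_i^\sharp$, $d_i^\sharp$, $\alpha^\sharp$, and so on. The last identity shows that $\Delta^\sharp=\Delta$, although the lists $(d_i)$ and $(d_i^\sharp)$ may differ.

\begin{claim}\label{claim:crossing}
One has $\dim (S \cap \calZ) \leq \kappa+\kappa^\sharp$.
\end{claim}

\begin{proof}
For $N \in S \cap \calZ$, the matrix $N_{\lcro 1,e\rcro}$ belongs to $S_{\lcro 1,e\rcro} \cap \NT_e$, and its nonzero entries lie in the rows of index less than $s$ and in the columns of index at least $s$. For $u<s$, point (a) of the Staircase Lemma shows that the rows of $L_u(S_{\lcro 1,e\rcro})$ that vanish in the first $s-1$ columns form a space of dimension $\max(0,h(u)-s+1)$. These dimensions add up to $\kappa$. By filtering according to the last nonzero row, we see that $N \mapsto N_{\lcro 1,e\rcro}$ has rank at most $\kappa$ on $S \cap \calZ$. By flipping, $N \mapsto N_{\lcro s,n\rcro}$ has rank at most $\kappa^\sharp$.

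Assume that both maps vanish at some nonzero $N \in S \cap \calZ$. The nonzero entries of $N$ lie in the rows of index less than $s$ and in the columns of index greater than $e$. By \eqref{eq:leading} and \eqref{eq:truncate}, we have $h_{e+1}(u)=e+1$ for some $u<s$. Then $\lcro u,e+1\rcro$ is complete, which contradicts the definition of $m$.
\end{proof}

\subsection{Two consequences of maximality}

For $\delta \in \{0,1\}$, consider the following condition.
\begin{center}
(H$_\delta$) \quad No complete interval starts before $s$ and has more than $m-\delta$ elements.
\end{center}
The pair $(S,J)$ satisfies (H$_1$), and the pair $(S^\sharp,J^\sharp)$ satisfies (H$_0$). The next two claims only use (H$_\delta$) and \eqref{eq:connected}, so they apply to both pairs.

\begin{claim}\label{claim:rows}
If $s>1$ and (H$_\delta$) holds, then
$$\sum_{i<\alpha} d_i \geq 2\kappa-a_0+\binom{\alpha-1}{2}+\delta\alpha.$$
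\end{claim}

\begin{proof}
Let $i<\alpha$. Set
$$s':=s-a_i, \qquad e':=e-a_i+1-\delta, \qquad k:=s+i.$$
Set also $w:=s-a_{i+1}$ if $i+1<\alpha$, and $w:=k$ if $i+1=\alpha$. Then $s' \leq w \leq k$, $s'<k$ and $s'<e' \leq e$. As $h$ is nondecreasing, we have $h(s') \geq k$, and also $h(w)>k$ if $i+1<\alpha$.

The interval $\lcro s',e'\rcro$ starts before $s$ and has $m+1-\delta$ elements, so it is not complete. If $e' \leq k$, then \eqref{eq:truncate} would give $h_{e'}(s')=e'$, and the interval would be complete. Hence $k<e'$. Now \eqref{eq:truncate} and \eqref{eq:connected} give
$$h_{e'}(s') \geq k, \qquad h_{e'}(w) \geq k+1, \qquad h_{e'}(k) \geq \min(h(k),e').$$
If $h(k)+k-w \geq e'$, the Completion Lemma would apply to $S_{\lcro s',e'\rcro}$, with indices shifted by $s'-1$. Therefore $h(k)+k-w<e'$, that is,
$$d_i \geq a_i+\delta+(k-w).$$
Finally $k-w=a_{i+1}+i$ if $i+1<\alpha$, and $k-w=0$ otherwise. Summing over $i$ gives the result.
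\end{proof}

\begin{claim}\label{claim:columns}
If $s>1$ and (H$_\delta$) holds, then $z^\sharp \geq a_0+\delta$.
\end{claim}

\begin{proof}
Set $\omega:=m-z^\sharp \geq 1$. The last $\omega$ terms of the list $(d_i^\sharp)$ are zero. By \eqref{eq:sumreach}, the space that is extracted from $S^\sharp$ on the last $\omega$ indices of $J^\sharp$ includes $\NT_\omega$. By flipping, $S_{\lcro s,e'\rcro}$ includes $\NT_\omega$ for $e':=s+\omega-1$. Hence $h_{e'}(s)=e'$.

Besides, $h_{e'}(s-a_0) \geq s$ by \eqref{eq:truncate}. The Completion Lemma, with both $w$ and $k$ placed at the index $s$, shows that $\lcro s-a_0,e'\rcro$ is complete. By (H$_\delta$), we get $a_0+\omega \leq m-\delta$.
\end{proof}

\subsection{Completing the proof}

By Claim \ref{claim:crossing}, it suffices to prove that $\Delta \geq \kappa+\kappa^\sharp$.

We have $\Delta \geq \kappa$: this is obvious if $s=1$, and otherwise it follows from Claim \ref{claim:rows} since $a_0 \leq \kappa$. Likewise $\Delta \geq \kappa^\sharp$. This settles the cases $s=1$ and $e=n$, in which $\kappa$ or $\kappa^\sharp$ is zero.

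Assume now that $s>1$ and $e<n$. Claim \ref{claim:columns}, applied to both pairs, gives
$$z^\sharp \geq a_0+1 \quad \text{and} \quad z \geq a_0^\sharp.$$
Moreover $\sum_{i \geq \alpha} d_i \geq z-\alpha$, and similarly for the flipped pair. Combining this with Claim \ref{claim:rows}, with $\delta=1$ for $(S,J)$ and $\delta=0$ for $(S^\sharp,J^\sharp)$, we find
\begin{align*}
\Delta & \geq 2\kappa-a_0+a_0^\sharp, \\
\Delta & \geq 2\kappa^\sharp-a_0^\sharp+a_0+\binom{\alpha^\sharp-1}{2}-(\alpha^\sharp-1).
\end{align*}
Since $\binom{j}{2}-j \geq -1$ for every integer $j \geq 0$, summing yields $2\Delta \geq 2(\kappa+\kappa^\sharp)-1$. As we are dealing with integers, $\Delta \geq \kappa+\kappa^\sharp$. The Interval Lemma is proved.

\section{Proof of the Completion Lemma}\label{section:completion}

Let $R$, $w$ and $k$ satisfy the assumptions of the lemma. Every pattern is included in $\mathfrak{sl}_m$, which is invariant under conjugation, so we can replace $R$ with $R \cap \mathfrak{sl}_m$. Note that the assumptions are shared by all the conjugates of $R$ that are in general position. We set $l:=m-k$, and we split matrices into blocks along the partition $(k,l)$.

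\vskip 2mm
\noindent \textbf{Step 1. For all $B \in \mathfrak{sl}_k$, the space $R$ contains a matrix of the form $\begin{bmatrix} B & ? \\ 0 & 0 \end{bmatrix}$.}

Let $\calU$ be the space of all matrices $B$ with that property. We have $h(u) \geq k$ for all $u$, so $\NT_k \subseteq \calU$ by the Staircase Lemma. The same holds for the conjugate of $R$ by $P \oplus I_l$ whenever it is in general position. Thus $P^{-1}\NT_k P \subseteq \calU$ for all $P$ in a nonempty open subset of $\GL_k$, and by density for all $P \in \GL_k$. Hence $\calU$ contains all the nilpotent matrices, and these span $\mathfrak{sl}_k$.

If $k=m$ we conclude that $R=\mathfrak{sl}_m$, which is complete. From now on, $l \geq 1$.

\vskip 2mm
\noindent \textbf{Step 2. Every matrix of $\Mat_{l,k}$ is the lower-left block of a matrix of $R$.}

Fix a column $y \in \F^l$. Let $G$ be the space of all rows $g' \in \Mat_{1,k}$ such that $yg'$ is the lower-left block of a matrix of $R$. Let $g \in \Mat_{1,k}$ be nonzero, and choose $\lambda \neq 0$ such that $Q^{-1}RQ$ is in general position, where
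$$Q:=\begin{bmatrix} I_k & 0 \\ \lambda yg & I_l \end{bmatrix}.$$
By Step 1 applied to $Q^{-1}RQ$, for every $B \in \mathfrak{sl}_k$ the space $R$ contains a matrix $Q \begin{bmatrix} B & C \\ 0 & 0 \end{bmatrix}Q^{-1}$. Its lower-left block is $\lambda y\bigl(gB-\lambda (gCy)g\bigr)$.

As $k \geq 2$, the row $gB$ is arbitrary. Therefore $G+\F g=\Mat_{1,k}$ for every nonzero $g$. In particular $G \neq \{0\}$, and by taking $g$ in $G$ we get $G=\Mat_{1,k}$. Varying $y$ gives the result.

\vskip 2mm
\noindent \textbf{Step 3. Preparing the lower-right and upper-right blocks.}

For each $u<m$ we have $h(u)>u$, so some matrix of $R \cap \NT_m$ has a nonzero entry at the spot $(u,u+1)$. As $\F$ is infinite, a single matrix of $R \cap \NT_m$ has this property for all $u$. Denote its lower-right block by $Z \in \NT_l$.

From now on $y$ is the last vector of the standard basis of $\F^l$. With $\adj$ denoting the adjugate, we set
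$$\nu:=\adj(tI_l-Z)\,y=\sum_{i=0}^{l-1} t^{l-1-i}Z^iy \quad \text{and} \quad \calO:=\F[t]/(t^l).$$
The $v$-th entry of $\nu$ has $t$-adic valuation $v-1$. Hence $x \mapsto x\nu$ is an isomorphism from $\Mat_{1,l}$ to $\calO$, and $x\nu$ is a unit of $\calO$ when the first entry of $x$ is nonzero.

Next, let $\calD$ be the space of all $C \in \Mat_{k,l}$ such that $\begin{bmatrix} 0 & C \\ 0 & 0\end{bmatrix} \in R$. Let $u \leq k$, and take a matrix of $R \cap \calN_u$ whose $u$-th row vanishes in the first $k$ columns. Since $h \geq k$, we can clear its upper-left block by subtracting matrices of $R \cap \calN_{u-1}$, which leaves the $u$-th row unchanged. By the Staircase Lemma and the inequality $h(w) \geq k+1$, this has two consequences.
\begin{itemize}
\item The last rows of the matrices of $\calD$ form a space $L$ of dimension $h(k)-k$.
\item For each $u \in \lcro w,k-1\rcro$, the space $\calD$ contains a matrix $C_u$ whose rows with index greater than $u$ are zero and whose $u$-th row $x_u$ has a nonzero first entry.
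\end{itemize}

\vskip 2mm
\noindent \textbf{Step 4. There is a row $\gamma=(\gamma_1,\dots,\gamma_k)$, whose entries form a basis of the space of polynomials of degree less than $k$, such that $C \mapsto \gamma C \nu$ maps $\calD$ onto $\calO$.}

For $\mu \in \F^\times$, we have $(t-\mu)^{-1}=-\sum_{i<l} \mu^{-1-i}t^i$ in $\calO$. By Vandermonde's determinant, any $l$ of these elements form a basis of $\calO$, and this remains true after multiplying them by a unit.

We choose distinct nonzero scalars $\mu_k,\mu_{k-1},\dots,\mu_1$ in succession. For $u$ going down from $k$ to $w$, consider the subspaces of $\calO$ defined by
$$X_k:=(t-\mu_k)^{-1}L\nu \quad \text{and} \quad X_u:=X_{u+1}+\F\,(t-\mu_u)^{-1}x_u\nu.$$
Since $x_u\nu$ is a unit, we can choose $\mu_u$ so that $\dim X_u>\dim X_{u+1}$, unless $X_{u+1}=\calO$ already. As $(h(k)-k)+(k-w) \geq l$, we end up with $X_w=\calO$.

Set $f:=\prod_{u=1}^k (t-\mu_u)$ and, for a parameter $\theta \in \F^\times$,
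$$\gamma_u:=\theta^{k-u}\,\frac{f}{t-\mu_u}\cdot$$
These polynomials form a basis. If the rows of $C$ with index greater than $u$ are zero and its $u$-th row is $x$, then $\theta^{u-k}\gamma C\nu$ is polynomial in $\theta$, and its value at $\theta=0$ is $f\,(t-\mu_u)^{-1}x\nu$. We apply this to a basis of $\calD$ with $u=k$, and to the matrices $C_u$. The values at $\theta=0$ span $fX_w=\calO$. Hence all but finitely many $\theta$ are suitable.

\vskip 2mm
\noindent \textbf{Step 5. A family on which the characteristic polynomial is affine.}

There are a row $g \in \Mat_{1,k}$ and a matrix $B \in \mathfrak{sl}_k$ such that
$$\gamma=g\adj(tI_k-B).$$
Indeed, the first standard row and the upper-triangular nilpotent Jordan cell give $(t^{k-1},\dots,t,1)$, and replacing $(g,B)$ with $(gP,P^{-1}BP)$ multiplies the result by $P$ on the right. Note that $g$ is the coefficient of $\gamma$ on $t^{k-1}$. By Steps 1 and 3, the space $R$ contains a matrix of the form $N_0=\begin{bmatrix} B & ? \\ 0 & Z \end{bmatrix}$.

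Now let $A \in \Mat_m$. By Step 2, we can add a matrix of $R$ to it and assume that its lower-left block is $yg$. For $\epsilon \in \F$, write
$$A_\epsilon:=N_0+\epsilon A=\begin{bmatrix} B_\epsilon & ? \\ \epsilon yg & Z_\epsilon \end{bmatrix}, \quad \gamma^\epsilon:=g\adj(tI_k-B_\epsilon), \quad \nu^\epsilon:=\adj(tI_l-Z_\epsilon)\,y.$$
Thus $\gamma^0=\gamma$ and $\nu^0=\nu$. Let $\calY$ be the space of all matrices of $R$ of the form
$$N=\begin{bmatrix} \xi g & C \\ 0 & 0 \end{bmatrix}, \quad \text{where $\xi \in \F^k$ and $g\xi=0$.}$$
By taking a Schur complement over $\F(t)$, one sees that a matrix $\begin{bmatrix} B' & C' \\ y'g & Z' \end{bmatrix}$ has characteristic polynomial
$$\chi_{B'}\chi_{Z'}-g\adj(tI_k-B')\,C'\adj(tI_l-Z')\,y'.$$
Moreover, the formulas for a rank one perturbation give
$$\chi_{B_\epsilon+\xi g}=\chi_{B_\epsilon}-\gamma^\epsilon \xi \quad \text{and} \quad g\adj(tI_k-B_\epsilon-\xi g)=\gamma^\epsilon.$$
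It follows that, for all $N \in \calY$,
$$\chi_{A_\epsilon+N}=\chi_{A_\epsilon}-\Phi_\epsilon(N), \quad \text{where} \quad \Phi_\epsilon(N):=\chi_{Z_\epsilon}\,\gamma^\epsilon \xi+\epsilon\,\gamma^\epsilon C \nu^\epsilon.$$
The map $\Phi_\epsilon$ is linear. As $g\xi=0$, its values lie in the space $\F_{m-2}[t]$ of polynomials of degree at most $m-2$.

\vskip 2mm
\noindent \textbf{Step 6. Conclusion.}

By Step 1, we can choose $N_1,\dots,N_{k-1}$ in $\calY$ whose columns $\xi_1,\dots,\xi_{k-1}$ form a basis of the kernel of $g$. For $\epsilon \neq 0$, the range of $\Phi_\epsilon$ contains the polynomials
$$\Phi_\epsilon(N_1),\dots,\Phi_\epsilon(N_{k-1}) \quad \text{and} \quad \gamma^\epsilon C \nu^\epsilon, \quad \text{with $C$ in a basis of $\calD$.}$$
They depend polynomially on $\epsilon$. At $\epsilon=0$, the first $k-1$ of them equal $t^l\gamma \xi_i$, so they span $t^l\,\F_{k-2}[t]$, which is the kernel of the projection of $\F_{m-2}[t]$ onto $\calO$. By Step 4, the other ones span $\calO$ modulo this kernel. Hence the whole family spans $\F_{m-2}[t]$ at $\epsilon=0$, and therefore also at some $\epsilon \neq 0$.

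For such an $\epsilon$, the map $\Phi_\epsilon$ is onto $\F_{m-2}[t]$. Since $N_0 \in R$, every monic polynomial of degree $m$ with trace $\epsilon \tr A$ then belongs to $\chi(\epsilon A+R)$. By dividing the matrices by $\epsilon$, we conclude that every monic polynomial of degree $m$ with trace $\tr A$ belongs to $\chi(A+R)$.

Thus $R$ is complete. This proves the Completion Lemma, and with it Theorem \ref{theo:main}.

\end{document}
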